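\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{Sharp Inequalities between Total Variation and Uniform Mixing Times for Conjugacy-Invariant Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much larger the uniform mixing time $t_\infty$ can be than the total variation mixing time $\tm$ for a continuous-time random walk on a finite abelian group, and more generally for a conjugacy-invariant walk on any finite group. If $\mu_*$ is the smallest positive jump probability, the ratio is at most a universal constant times $\log(e+1/(\mu_*\tm))$. We construct Cayley graphs that attain this order over the whole range of the parameters. In particular, the two mixing times are comparable on all abelian Cayley graphs of degree $O(\log|G|)$, where the earlier bound of \citet{HHS} loses a factor linear in the degree. As consequences, we obtain a spectral formula for $\tm$ and a converse to the leftover hash lemma for random subset sums with arbitrarily distributed summands.
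\end{abstract}

\section{Introduction}
Random walks on finite groups are the classical testing ground for quantitative convergence of Markov chains. Let $\mu$ be a probability measure on a finite group $G$ whose support $S$ generates $G$. The rate-one walk driven by $\mu$ has, at time $t$, the law and density
\begin{align*}
 P_t:=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\mu^{*n},\qquad f_t:=|G|\,P_t .
\end{align*}
The walk is \emph{conjugacy-invariant} if $\mu(gsg^{-1})=\mu(s)$ for all $g,s\in G$. Every walk on an abelian group has this property.

Two notions of convergence are in common use. The total variation mixing time $\tm$ is the first time at which $P_t$ is within total variation distance $1/4$ of the uniform law. The uniform mixing time $t_\infty$ is the first time at which $\norm{f_t-1}_\infty\le1/4$. Submultiplicativity gives
\begin{align}\label{eq:trivial}
 \tm\le t_\infty\lesssim \tm\log|G| .
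\end{align}

The gap in \eqref{eq:trivial} matters because $\tm$ is usually the quantity of interest, while the main analytic tools compute $t_\infty$. Both the Fourier method \citep{DS} and the comparison of Dirichlet forms \citep{DSC93} bound total variation by the $\chi^2$-divergence, whose mixing time has the order of $t_\infty$. The ratio $t_\infty/\tm$ is therefore the price of using these tools.

For abelian groups, the theory of moderate growth \citep{DSC94} bounds this ratio by a function of the degree $|S|$. Improving the parameter dependence in that theory is a problem of Diaconis, recorded by \citet{HHS}. Their geometric bounds for abelian groups give
\begin{align}\label{eq:HHS}
 t_\infty\lesssim |S|\,\tm .
\end{align}
This is no better than \eqref{eq:trivial} once $|S|\asymp\log|G|$, which is the degree of the hypercube and the least possible degree of an abelian expander. The analogous question for Brownian motion on flat tori is due to Saloff-Coste, and the reverse Minkowski theorem answers it up to a polylogarithmic factor in the dimension \citep{DR,RSD}. For walks, jumps are an additional obstacle. No universal bound can hold, since the complete graph has $\tm\asymp1$ and $t_\infty\asymp\log|G|$. To our knowledge, the correct dependence on the degree was not known.

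In this paper we find that dependence. Write $\mu_*:=\min_{s\in S}\mu(s)$, so that $1/\mu_*=|S|$ for a simple random walk. We prove that every conjugacy-invariant walk, reversible or not, satisfies
\begin{align}\label{eq:intro}
 t_\infty\lesssim \tm\,\log\Big(e+\frac1{\mu_*\tm}\Big)
\end{align}
with a universal constant. Thus nothing is lost as soon as each generator is expected to be used at least once by the mixing time, however many generators there are. On abelian groups, \eqref{eq:intro} replaces the factor $|S|$ in \eqref{eq:HHS}, for simple random walks, by
\begin{align*}
 \log\Big(e+\frac{|S|}{\log|G|}\Big).
\end{align*}

We also construct abelian Cayley graphs on which both factors are attained. The proof of \eqref{eq:intro} raises the order of the R\'enyi divergence of $P_t$ while time increases. The difficulty is that $f_t$ may drop sharply along an edge, so that there is no chain rule. The main ingredients that overcome it are a three-point inequality for the heat kernel (Proposition~\ref{prop:three}) and a charging argument (Proposition~\ref{prop:charge}), in which each sharp drop is paid for by the preceding edge.

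As an application, we consider the subset sums of $k$ independent samples from an arbitrary law $\mu$ on an abelian group. We show that the number of samples needed to make these sums nearly uniform in total variation is, up to a universal factor, the number predicted by the second moment method.

\subsection{Paper Organization}
Section~\ref{sec:main} states the inequalities, and Section~\ref{sec:sharp} gives the matching examples. Section~\ref{sec:app} contains the applications to spectral formulas and to random subset sums. Section~\ref{sec:disc} lists some remaining questions. The appendices contain the proofs that are not given in the main text.

\subsection{Notation}
Throughout, $|G|\ge2$, and $\mu$ is conjugacy-invariant with generating support unless stated otherwise. We write $\id$ for the identity, $\delta_s$ for the point mass at $s$, $\pi$ for the uniform law, and $\pi(h)$ for the average of $h$ over $G$. The distances from equilibrium are
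\begin{align*}
 \TV(t):=\tfrac12\pi(|f_t-1|),\qquad H^2(t):=1-\pi(\sqrt{f_t}),\qquad \chi^2(t):=\pi(f_t^2)-1 .
\end{align*}
Recall that $H^2\le\TV$. The R\'enyi divergence of order $\alpha>0$ is
\begin{align*}
 D_\alpha(t):=\frac1{\alpha-1}\log\pi(f_t^\alpha),\qquad D_1(t):=\pi(f_t\log f_t).
\end{align*}
Since $f_t>0$ for $t>0$, it is smooth in $(\alpha,t)\in(0,\infty)^2$. All these quantities, as well as $\norm{f_t-1}_\infty$, are nonincreasing in $t$.

Let $R_sh(x):=h(xs)$. The generator is $L:=\sum_s\mu(s)(R_s-I)$, and the Dirichlet form is $\mathcal E_\mu(h):=-\pi(hLh)$ for real $h$. We list the eigenvalues of $-(L+L^*)/2$, with multiplicity, as $0=\lambda_0<\lambda_1\le\dots\le\lambda_{|G|-1}$. For $F>0$ and a probability measure $P$, we set $\Ent_P(F):=P(F\log F)-P(F)\log P(F)$. Logarithms are natural. The symbols $\lesssim$ and $\asymp$ hide universal constants only.

\section{Main Results}\label{sec:main}
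Our first result controls the $\chi^2$-divergence at a later time by the Hellinger distance at time $t$.

\begin{theorem}[Inequality between Hellinger distance and $\chi^2$-divergence]\label{thm:main}
Let $\mu$ be conjugacy-invariant and $C_0:=2\cdot3^9$. Then, for all $t>0$,
\begin{align*}
 1+\chi^2\big(C_0\Lambda(t)\,t\big)\le\big(1-H^2(t)\big)^{-4\Lambda(t)},
\end{align*}
where
\begin{align}\label{eq:Lambda}
 \Lambda(t):=\log\Big(e+\frac1{\mu_*t}\Big).
\end{align}
\end{theorem}

\begin{remark}
The function $\Lambda$ is decreasing and at least $1$, and it is at most $\log(e+1)$ for $t\ge1/\mu_*$. It is the only place where the group or the jump law enters. We have not optimized $C_0$.
\end{remark}

\begin{corollary}[Inequality between the mixing times]\label{cor:times}
Let $\mu$ be conjugacy-invariant and $C_1:=8\cdot10^4$. Then
\begin{align*}
 t_\infty\le C_1\Lambda(\tm)\,\tm\le C_1\Big(\tm+\frac1{\mu_*}\Big).
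\end{align*}
\end{corollary}
\begin{proof}
Put $T=\tm$ and $\Lambda=\Lambda(T)$. Since $H^2(T)\le1/4$, Theorem~\ref{thm:main} gives $\chi^2(C_0\Lambda T)\le(4/3)^{4\Lambda}\le4^\Lambda$. By parts (i) and (iii) of Lemma~\ref{lem:spectral}, running the walk for a further time $(\Lambda+1)T$ divides $\chi^2$ by at least $4^{\Lambda+1}$. Part (ii) then gives $t_\infty\le2(C_0\Lambda+\Lambda+1)T\le C_1\Lambda T$. The second inequality follows from $\log(e+y)\le1+y$.
\end{proof}

\begin{corollary}[Abelian groups]\label{cor:abelian}
Every random walk on a finite abelian group satisfies
\begin{align*}
 t_\infty\le7C_1\,\tm\,\log\Big(e+\frac1{\mu_*\log|G|}\Big).
\end{align*}
\end{corollary}
\begin{proof}
Combine Corollary~\ref{cor:times} with the counting bound in Lemma~\ref{lem:count}.
\end{proof}

The two sides of Theorem~\ref{thm:main} are R\'enyi divergences, since $D_{1/2}=-2\log(1-H^2)$ and $D_2=\log(1+\chi^2)$. The theorem is deduced from the following statement, which says how much time is needed to raise the order.

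\begin{theorem}[Inequalities between R\'enyi divergences]\label{thm:renyi}
Let $\mu$ be conjugacy-invariant and $t>0$. Then
\begin{align}
 D_\beta\Big(\big(\beta/\alpha\big)^{9\Lambda(t)}\,t\Big)&\le D_\alpha(t), & \tfrac12&\le\alpha\le\beta<\infty,\label{eq:ra}\\
 D_\beta\Big(\frac{\beta-1}{\alpha-1}\,t\Big)&\le D_\alpha(t), & 1&<\alpha\le\beta<\infty.\label{eq:rb}
\end{align}
\end{theorem}

The full proof is in Appendix~\ref{app:main}. Inequality \eqref{eq:rb} is obtained by integrating a known entropy inequality in the manner of \citet{Gross}; see \citet{BBG} for such local arguments in the case of diffusions. It degenerates as $\alpha\downarrow1$. The substance of the theorem is \eqref{eq:ra}, which crosses the order $1$.

We explain the mechanism at $\alpha=1$. Let $u_s(x):=\log(f_t(x)/f_t(xs))$ be the drop of the heat kernel along an edge. Then
\begin{align*}
 \partial_\alpha D_\alpha(t)\big|_{\alpha=1}\le\frac t2\sum_s\mu(s)\,\pi\big(f_tu_s^2\big),\qquad
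 -\partial_tD_1(t)=\sum_s\mu(s)\,\pi\big(f_t(u_s-1+e^{-u_s})\big).
\end{align*}
The first derivative is half the varentropy. Its comparison with the entropy dissipation underlies the work of \citet{Salez24,Salez25} and \citet{PS} on cutoff. The two right-hand sides fail to be comparable where $u_s$ is large, and a worst-case bound on $u_s$ costs a logarithm of the degree. We show instead that
\begin{align*}
 e^{u_s(x)}\le e^{u_s(xs^{-1})}+\frac1{t\mu(s)} .
\end{align*}
A large drop at $x$ is thus preceded by a large drop at $xs^{-1}$. The density at that point is exponentially larger, so the dissipation there covers the term $f_t(x)u_s(x)^2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda=\Lambda(t)$ and $b=1/(2\Lambda)\le1/2$. The function $\log\frac{1+b}{1-b}$ is convex on $[0,1/2]$, so it is at most $2b\log3$ there. Hence $\big(\frac{1+b}{1-b}\big)^{9\Lambda}\le3^9$. Applying \eqref{eq:rb} and then \eqref{eq:ra},
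\begin{align*}
 D_2(C_0\Lambda t)=D_2(3^9t/b)\le D_{1+b}(3^9t)\le D_{1-b}(t).
\end{align*}
By Jensen's inequality, $\pi(f_t^{1-b})\ge\pi(\sqrt{f_t})^{2(1-b)}\ge(1-H^2(t))^2$. Therefore
\[
 D_{1-b}(t)=-b^{-1}\log\pi(f_t^{1-b})\le-4\Lambda\log(1-H^2(t)).
\]
Exponentiating gives the claim.
\end{proof}

\section{Sharpness}\label{sec:sharp}
We now show that Corollaries~\ref{cor:times} and~\ref{cor:abelian} cannot be improved beyond their constants, even for simple random walks on undirected abelian Cayley graphs. The examples have two free parameters. One fixes the order of $\tm$, and the other fixes the order of $|S|/\tm$.

\begin{theorem}[Sharpness of Corollaries~\ref{cor:times} and~\ref{cor:abelian}]\label{thm:sharp}
For all integers $k\ge6$ and $n\ge2$, there are a finite abelian group $G$ and a symmetric generating set $S$ with $8kn\le|S|\le9kn$ such that the simple random walk satisfies $5k\le\tm\le25k$ and
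\begin{align*}
 t_\infty\ge\frac{\tm}{10}\,\max\Big\{\Lambda(\tm),\ \log\Big(e+\frac{|S|}{\log|G|}\Big)\Big\}.
\end{align*}
\end{theorem}

The construction places a complete graph on $n$ points next to an expander that receives almost all of the jumps. One jump in the complete graph suffices for total variation. Uniform mixing must wait until the probability of having made no such jump is of order $1/n$.

\begin{lemma}[The construction]\label{lem:construction}
Let $k\ge6$ and $n\ge2$. There is a set $V\subseteq\mathbb Z_2^k\setminus\{0\}$ of size $8k$ on which every nontrivial character has average at most $1/2$. Define
\begin{align*}
 G:=\mathbb Z_2^k\times\mathbb Z_n\times\mathbb Z_n,\qquad
 S:=\big(V\times\mathbb Z_n\times\{0\}\big)\cup\big\{(0,0,z):z\ne0\big\}.
\end{align*}
Then $S$ is a symmetric generating set, and the simple random walk satisfies $5k\le\tm\le25k$ and $t_\infty\ge8k\log(2n)$.
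\end{lemma}
\begin{proof}
This is proved in Appendix~\ref{app:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take the graph of Lemma~\ref{lem:construction}, whose degree is $8kn+n-1$. Since $\tm\ge5k$ and $\log|G|\ge k\log2$, both $|S|/\tm$ and $|S|/\log|G|$ are at most $13n$. The maximum in the statement is therefore at most $\log(e+13n)\le3\log(2n)$. On the other hand, $t_\infty/\tm\ge\frac8{25}\log(2n)$, and $\frac8{75}>\frac1{10}$.
\end{proof}

\begin{remark}
Some structural hypothesis is needed in Corollary~\ref{cor:times}. The lamplighter walk over $\mathbb Z_n^2$ has bounded degree, yet $\tm\asymp n^2\log^2n$ and $t_\infty\asymp n^4$ \citep{PR}.
\end{remark}

\section{Applications}\label{sec:app}
We give two groups of consequences. Their proofs are collected in Appendix~\ref{app:app}.

\subsection{Spectral Characterization of Mixing in Total Variation}
The uniform mixing time is classically determined by the spectrum. Indeed, $t_\infty\asymp\tau(\mu)$ by Lemma~\ref{lem:spectral}, where
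\begin{align}\label{eq:tau}
 \tau(\mu):=\max_{j\ge1}\frac{\log(1+j)}{\lambda_j}.
\end{align}
On an abelian group, the $\lambda_j$ are the numbers $\sum_s\mu(s)(1-\operatorname{Re}\xi(s))$, where $\xi$ runs over the characters. A matching lower bound in total variation usually requires a distinguishing statistic designed for the walk at hand. Our inequality supplies such a bound in general.

\begin{theorem}[Spectral formula and comparison]\label{thm:spectral}
Let $\mu$ be conjugacy-invariant.
\begin{enumerate}
\item We have $\tau(\mu)/\Lambda(\tm)\lesssim\tm\lesssim\tau(\mu)$. If $G$ is abelian and $1/\mu_*\le K\log|G|$, then
\[
 \frac{\tau(\mu)}{\log(e+K)}\lesssim\tm\lesssim\tau(\mu).
\]
\item Let $\nu$ be a symmetric or conjugacy-invariant law on $G$ with $\mathcal E_\mu\le A\,\mathcal E_\nu$. Then
\[
 \tm(\nu)\lesssim A\big(\tm(\mu)+1/\mu_*\big).
\]
\end{enumerate}
\end{theorem}

The second part makes the comparison method available when only a total variation bound, obtained for instance by coupling, is known for the reference walk. On general Cayley graphs, $\tm$ is not stable under such comparisons \citep{HK}.

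A sequence of walks has \emph{cutoff} if its total variation distance falls from $1-o(1)$ to $o(1)$ within a time $o(\tm)$. For abelian groups with $|G|\to\infty$ and $1/\mu_*=O(\log|G|)$, \citet{BHS} proved that cutoff is equivalent to $\lambda_1\tm\to\infty$; see also Conjecture~1 of \citet{HHS} and the discussion after it. That criterion still involves the unknown $\tm$, which we can now eliminate.

\begin{corollary}[Spectral criterion for cutoff]\label{cor:cutoff}
A sequence of walks on abelian groups with $|G|\to\infty$ and $1/\mu_*=O(\log|G|)$ has total variation cutoff if and only if
\[
 \max_{j\ge1}\frac{\lambda_1}{\lambda_j}\log(1+j)\to\infty .
\]
\end{corollary}

Our bounds also extend to nilpotent groups, without conjugacy invariance, through a reduction that we now quote. Let $G$ be nilpotent of step $\ell$, and let $\mu$ be any symmetric law with generating support. Let $\mu_\ab$ be its image on $G_\ab=G/[G,G]$. Suppose that $\mu_\ab$ has $m$ atoms, the smallest of mass $w$, and consider the condition
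\begin{align}\label{eq:DC}
 m\le\frac{\log|G_\ab|}{5\max\{\log\log|G|,\ell\}+\log(1/(mw))}.
\end{align}

\begin{proposition}[Special case of the reduction theorem of \citet{HHS}]\label{prop:HHS}
There is a universal $N_0$ with the following property. If \eqref{eq:DC} holds and $|G|\ge N_0$, then $t_\infty(\mu)$ is at most the first time at which the density of the walk driven by $\mu_\ab$ is uniformly within $1/8$ of $1$.
\end{proposition}

\begin{corollary}[Nilpotent groups]\label{cor:nil}
Under the assumptions of Proposition~\ref{prop:HHS},
\[
 \tm(\mu)\asymp t_\infty(\mu)\asymp\tau(\mu_\ab).
\]
\end{corollary}

Under the same assumptions, the geometric bounds of \citet{HHS} determine these times up to a factor of order $m$.

\subsection{Random Subset Sums}
Let $G$ be abelian, and let $Z_1,Z_2,\dots$ be independent with law $\mu$. Given $Z_1,\dots,Z_k$, let $Q_k$ be the law of $\sum_{i\le k}\varepsilon_iZ_i$, where the $\varepsilon_i$ are independent and uniform on $\{0,1\}$. Define
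\begin{align*}
 k_*(\mu):=\min\big\{k:\ \mathbb E\,\norm{Q_k-\pi}_{\TV}\le1/4\big\}.
\end{align*}
For uniform $\mu$, the study of $Q_k$ goes back to \citet{ER}. Their second moment argument is known in cryptography as the leftover hash lemma for the subset sum function \citep{IN}. For general $\mu$, it gives $k_*\lesssim\tau(\mu)$. We show that this is always the true order.

\begin{theorem}[Converse to the leftover hash lemma]\label{thm:subset}
For every finite abelian group and every law $\mu$ with generating support,
\begin{align*}
 k_*(\mu)\asymp t_\infty(\mu)\asymp\tau(\mu).
\end{align*}
\end{theorem}

There is no assumption on $\mu_*$ here. For $G=\mathbb Z_2^d$, the law $Q_k$ is uniform on the span of the samples, and the statement is closely related to the rank inequality of \citet{Sam}. In a general group, $Q_k$ is not uniform on a subgroup, and rank does not determine its distance from $\pi$.

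\begin{remark}
Theorem~\ref{thm:subset} explains the gap between $\tm$ and $t_\infty$. When generators are rare, the walk gains randomness from the choice of which ones it uses. If the generators are sampled and revealed in advance, mixing in total variation takes as long as uniform mixing.
\end{remark}

\section{Discussion}\label{sec:disc}
We have determined the largest possible order of $t_\infty/\tm$ for conjugacy-invariant walks in terms of $\mu_*\tm$. Our constants are far from optimal. It would be interesting to know the best constant for each fixed value of $\mu_*\tm$.

When $|S|$ is much larger than $\log|G|$, the spectral quantity $\tau(\mu)$ can overestimate $\tm$ by an unbounded factor. We do not know an explicit formula for $\tm$, up to universal constants, that covers this range.

The proof uses the commutation of $L$ with each $R_s$, both in Lemma~\ref{lem:lsi} and in Proposition~\ref{prop:three}. It is natural to ask which notion of nonnegative curvature for Markov chains can replace this commutation in the second step.

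\appendix

\section{Proof of the Main Results}\label{app:main}

\subsection{Preliminaries: Heat Kernels and Inequalities}
We first record three standard facts, with proofs. We then establish the three-point inequality and the charging inequality. Note that $R_sR_g=R_{sg}$, so conjugacy invariance of $\mu$ gives $R_sL=LR_s$ for every $s\in G$.

\begin{lemma}[Spectral facts]\label{lem:spectral}
Let $\mu$ be conjugacy-invariant or symmetric, with generating support, and let $\tau=\tau(\mu)$ be as in \eqref{eq:tau}. Then:
\begin{enumerate}
\item[(i)] $\chi^2(t)=\sum_{j\ge1}e^{-2t\lambda_j}$.
\item[(ii)] $\norm{f_{2t}-1}_\infty\le\chi^2(t)$.
\item[(iii)] $\lambda_1\tm\ge\log2$ and $\tm\ge\log(4/3)$.
\item[(iv)] $\norm{f_{4\tau}-1}_\infty\le1/8$ and $\tau/2\le t_\infty\le4\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $L$ commutes with $L^*=\sum_s\mu(s)(R_{s^{-1}}-I)$. Hence the $\lambda_j$ are the real parts of the eigenvalues of $-L$, and $\pi(f_t^2)=\operatorname{tr}(e^{tL}e^{tL^*})=\sum_{j\ge0}e^{-2t\lambda_j}$. This is (i). Part (ii) is the Cauchy--Schwarz inequality applied to $P_{2t}-\pi=(P_t-\pi)*(P_t-\pi)$.

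For (iii), choose $h\neq0$ with $\pi(h)=0$, $Lh=-zh$ and $\operatorname{Re}z=\lambda_1$. Then $e^{-t\lambda_1}\norm h_\infty=\norm{e^{tL}h}_\infty\le2\TV(t)\norm h_\infty$. Also $\TV(t)\ge P_t(\id)-1/|G|\ge e^{-t}-1/2$. Take $t=\tm$ in both bounds.

For (iv), parts (i) and (ii) give $\norm{f_{4\tau}-1}_\infty\le\sum_{j\ge1}(1+j)^{-4}<1/8$. Conversely, $je^{-2t_\infty\lambda_j}\le\chi^2(t_\infty)\le1/16$ for each $j\ge1$, so $2t_\infty\lambda_j\ge\log(1+j)$.
\end{proof}

\begin{lemma}[Counting bound]\label{lem:count}
Let $G$ be abelian, $m=|S|$ and $n=\lfloor4\tm\rfloor$. Then
\[
 |G|\le2\binom{m+n}{n}\qquad\text{and}\qquad\Lambda(\tm)\le7\log\Big(e+\frac1{\mu_*\log|G|}\Big).
\]
\end{lemma}
\begin{proof}
Write $T=\tm$. By Markov's inequality, the walk makes at most $n$ jumps by time $T$ with probability at least $3/4$. The set of sums of at most $n$ generators therefore has $\pi$-measure at least $1/2$. It has at most $\binom{m+n}n$ elements, which proves the first claim.

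Put $y=1/(\mu_*T)$ and $K=1/(\mu_*\log|G|)$. We have $\log\binom{m+n}n\le n\log(e+em/n)$, where the right side is increasing in $n$ and is read as $0$ at $n=0$. Since $m\le1/\mu_*$, this gives $\log(|G|/2)\le4T\log(e+y)$. Also $\log2\le4T$ by Lemma~\ref{lem:spectral}(iii). Hence $\log|G|\le8T\log(e+y)$, that is,
\[
 y\le8K\log(e+y)\le8K\sqrt{e+y}.
\]
It follows that $\sqrt{e+y}\le\sqrt e+8K\le8(e+K)$, and so $\Lambda(T)\le2\log(8(e+K))\le7\log(e+K)$.
\end{proof}

The next lemma is the modified logarithmic Sobolev inequality of \citet{Wu}, transferred to the group.

\begin{lemma}[Entropy inequality for the heat kernel]\label{lem:lsi}
Let $B(v,w):=v\log(v/w)-v+w$. For all $F:G\to(0,\infty)$ and $t>0$,
\[
 \Ent_{P_t}(F)\le t\sum_s\mu(s)\,P_t\big(B(R_sF,F)\big).
\]
\end{lemma}
\begin{proof}
For $0\le\sigma\le t$, let $F_\sigma=e^{(t-\sigma)L}F$ and $A(\sigma)=e^{\sigma L}(F_\sigma\log F_\sigma)(\id)$. Then $A(t)-A(0)=\Ent_{P_t}(F)$, and
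\[
 A'(\sigma)=e^{\sigma L}\big(L(F_\sigma\log F_\sigma)-(1+\log F_\sigma)LF_\sigma\big)(\id)
 =\sum_s\mu(s)\,e^{\sigma L}B(R_sF_\sigma,F_\sigma)(\id).
\]
By commutation, $R_sF_\sigma=e^{(t-\sigma)L}R_sF$. Since $B$ is jointly convex, Jensen's inequality gives $B(R_sF_\sigma,F_\sigma)\le e^{(t-\sigma)L}B(R_sF,F)$. Integrate over $\sigma$.
\end{proof}

The following inequality is a discrete relative of the matrix Harnack estimate of \citet{Ham}. Bounds of a similar kind for the $M/M/\infty$ semigroup appear in \citet{GLMRS}. What we need is that the error term depends on the rate of one generator and not on the total rate.

\begin{proposition}[Three-point inequality]\label{prop:three}
For all $t>0$, $s\in S$ and $x\in G$,
\[
 \frac{f_t(x)}{f_t(xs)}\le\frac{f_t(xs^{-1})}{f_t(x)}+\frac1{t\mu(s)} .
\]
\end{proposition}
\begin{proof}
Let $\theta=t\mu(s)$. Since $\mu$ is central in the group algebra, the nonnegative measure $t\mu-\theta\delta_s$ commutes with $\delta_s$ under convolution. Taking convolution exponentials, we get
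\[
 P_t=Q*\sum_{n\ge0}p_n\delta_{s^n},\qquad p_n:=e^{-\theta}\frac{\theta^n}{n!},\qquad Q:=e^{\theta-t}\exp(t\mu-\theta\delta_s)\ge0 .
\]
Set $w_n=p_nQ(xs^{-n})$. Shifting the index of summation gives
\[
 P_t(x)=\sum_{n\ge0}w_n,\qquad P_t(xs^{-1})=\sum_{n\ge0}\frac n\theta\,w_n,\qquad P_t(xs)\ge\sum_{n\ge0}\frac\theta{n+1}\,w_n ,
\]
where the last bound discards the term $p_0Q(xs)$. By the Cauchy--Schwarz inequality,
\[
 P_t(x)^2\le P_t(xs)\Big(P_t(xs^{-1})+\frac{P_t(x)}\theta\Big).
\]
Divide by $P_t(x)P_t(xs)$.
\end{proof}

For $a,u\in\mathbb R$, define the nonnegative functions
\begin{align}\label{eq:phipsi}
 \varphi_a(u):=\int_0^uv\,e^{-av}\,dv,\qquad\psi_a(u):=\int_0^u(1-e^{-v})\,e^{-av}\,dv .
\end{align}
They will describe the derivatives of $D_{1+a}(t)$ in the order and in time, respectively.

\begin{lemma}[Pointwise comparisons]\label{lem:point}
The functions in \eqref{eq:phipsi} satisfy the following.
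\begin{enumerate}
\item[(i)] $\varphi_a(u)\le(1+\max\{u,0\})\,\psi_a(u)$ for all $a$ and $u$.
\item[(ii)] $\varphi_a(u)\le\frac{1+a}a\,\psi_a(u)$ for all $a>0$ and all $u$.
\item[(iii)] $\varphi_a(u)\le5\,(e^u/2)^{1/2}\,\psi_a(u-\log2)$ for all $a\ge-1/2$ and $u\ge\log8$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\ne0$, the ratio $\varphi_a(u)/\psi_a(u)$ is a weighted average of $\kappa(v)=v/(1-e^{-v})$ over the interval between $0$ and $u$. The function $\kappa$ is increasing, with $\kappa(0)=1$ and $\kappa(v)\le1+v$ for $v\ge0$. This proves (i), and it proves (ii) for $u\le0$. For $u>0$ the weighted average increases with $u$. When $a>0$, its limit is $a^{-2}/(a^{-1}-(1+a)^{-1})=(1+a)/a$. This completes (ii).

For (iii), put $h=\log2$, so that $u\ge3h$. For $v\ge h$ we have $1-e^{-v}/2\le\frac32(1-e^{-v})$. Also $2^{-a}\le\sqrt2$. Therefore
\[
 \psi_a(u)-\psi_a(u-h)=2^{-a}\int_{u-2h}^{u-h}\Big(1-\frac{e^{-v}}2\Big)e^{-av}\,dv\le\frac3{\sqrt2}\,\psi_a(u-h).
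\]
By (i), $\varphi_a(u)\le3.2\,(1+u)\,\psi_a(u-h)$. Finally, $(1+u)(e^u/2)^{-1/2}$ is decreasing for $u\ge1$, and at $u=\log8$ it equals $(1+\log8)/2<1.55$. Since $3.2\cdot1.55<5$, the claim follows.
\end{proof}

\begin{proposition}[Charging inequality]\label{prop:charge}
Let $t>0$, $s\in S$, $\alpha\ge1/2$ and $a=\alpha-1$. With $u_s(x)=\log(f_t(x)/f_t(xs))$,
\[
 \pi\big(f_t^\alpha\,\varphi_a(u_s)\big)\le9\Lambda(t)\,\pi\big(f_t^\alpha\,\psi_a(u_s)\big).
\]
\end{proposition}
\begin{proof}
Write $f=f_t$, $u=u_s$ and $\theta=t\mu(s)$. Call $x$ \emph{steep} if $e^{u(x)}>8+2/\theta$. If $x$ is not steep, Lemma~\ref{lem:point}(i) gives
\[
 f(x)^\alpha\varphi_a(u(x))\le\big(1+\log(8+2/\theta)\big)f(x)^\alpha\psi_a(u(x)).
\]

Now let $x$ be steep and put $y=xs^{-1}$. Proposition~\ref{prop:three} gives
\[
 \frac{f(y)}{f(x)}=e^{u(y)}\ge e^{u(x)}-\frac1\theta\ge\frac{e^{u(x)}}2>1 .
\]
Since $\alpha\ge1/2$, we get $f(y)^\alpha\ge(e^{u(x)}/2)^{1/2}f(x)^\alpha$. Since $\psi_a$ is increasing on $[0,\infty)$, we also get $\psi_a(u(y))\ge\psi_a(u(x)-\log2)$. Lemma~\ref{lem:point}(iii) now yields
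\[
 f(x)^\alpha\varphi_a(u(x))\le5\,f(y)^\alpha\psi_a(u(y)).
\]

The map $x\mapsto xs^{-1}$ is injective. Summing over all $x$ therefore proves the inequality with the constant $6+\log(8+2/\theta)$. As $8+2/\theta\le3(e+1/\theta)$ and $\theta\ge\mu_*t$, this constant is at most $6+\log3+\Lambda(t)\le9\Lambda(t)$.
\end{proof}

\subsection{Proof of the Main Theorem}
Theorem~\ref{thm:main} was reduced to Theorem~\ref{thm:renyi} in Section~\ref{sec:main}, so only the latter remains.

\begin{proof}[Proof of Theorem~\ref{thm:renyi}]
Write $f=f_t$, $a=\alpha-1$ and $Z=\pi(f^\alpha)$, and suppose first that $a\ne0$. Differentiating $D_\alpha=a^{-1}\log Z$ in the order gives
\[
 \partial_\alpha D_\alpha(t)=\frac{\pi(f^\alpha\log f)}{aZ}-\frac{\log Z}{a^2}=\frac{\Ent_{P_t}(f^a)}{a^2Z}.
\]
Since $R_sf^a=f^ae^{-au_s}$, we have
\[
 B(R_sf^a,f^a)=f^a\big(1-e^{-au_s}-au_se^{-au_s}\big)=a^2f^a\varphi_a(u_s).
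\]
Lemma~\ref{lem:lsi} therefore gives
\begin{align}\label{eq:dalpha}
 \partial_\alpha D_\alpha(t)\le\frac tZ\sum_s\mu(s)\,\pi\big(f^\alpha\varphi_a(u_s)\big).
\end{align}

Next, $\partial_tf=L^*f$ implies $\partial_tZ=\alpha\,\pi(fLf^a)$, so
\[
 -\partial_tD_\alpha(t)=\frac\alpha Z\sum_s\mu(s)\,\pi\Big(f^\alpha\,\frac{1-e^{-au_s}}a\Big).
\]
Translation invariance of $\pi$ gives $\pi(f^\alpha(1-e^{-\alpha u_s}))=0$ for each $s$. Moreover, $\psi_a(u)=\frac{1-e^{-au}}a-\frac{1-e^{-\alpha u}}\alpha$. Hence
\begin{align}\label{eq:dt}
 -\partial_tD_\alpha(t)=\frac\alpha Z\sum_s\mu(s)\,\pi\big(f^\alpha\psi_a(u_s)\big)\ge0 .
\end{align}
Symmetry of $\mu$ has not been used. By continuity, \eqref{eq:dalpha} and \eqref{eq:dt} also hold at $a=0$.

Comparing \eqref{eq:dalpha} with \eqref{eq:dt}, first by Proposition~\ref{prop:charge} and then by Lemma~\ref{lem:point}(ii), we obtain
\begin{align}
 \partial_\alpha D_\alpha(t)+\frac{9\Lambda(t)\,t}\alpha\,\partial_tD_\alpha(t)&\le0, &\alpha&\ge1/2,\label{eq:pde1}\\
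 \partial_\alpha D_\alpha(t)+\frac t{\alpha-1}\,\partial_tD_\alpha(t)&\le0, &\alpha&>1.\label{eq:pde2}
\end{align}

Now fix $\alpha\ge1/2$ and $t>0$. For $\beta\ge\alpha$, set $T(\beta)=(\beta/\alpha)^{9\Lambda(t)}t$. Since $\Lambda$ is decreasing,
\[
 T'(\beta)=\frac{9\Lambda(t)T(\beta)}\beta\ge\frac{9\Lambda(T(\beta))T(\beta)}\beta .
\]
Because $\partial_tD\le0$, inequality \eqref{eq:pde1} shows that $\beta\mapsto D_\beta(T(\beta))$ is nonincreasing. This is \eqref{eq:ra}. In the same way, \eqref{eq:pde2} along the line $T(\beta)=(\beta-1)t/(\alpha-1)$ gives \eqref{eq:rb}.
\end{proof}

\section{Proof of the Sharpness}\label{app:sharp}

\begin{proof}[Proof of Lemma~\ref{lem:construction}]
Since $k\ge6$, we can sample $8k$ elements without replacement from $\mathbb Z_2^k\setminus\{0\}$. A nontrivial character takes the values $\pm1$ and has negative mean on this set. By the inequality of \citet{Hoe} for sampling without replacement, its sample average exceeds $1/2$ with probability at most $e^{-k}$. As $2^ke^{-k}<1$, a suitable $V$ exists. No nontrivial character is identically $1$ on $V$, so $V$ spans $\mathbb Z_2^k$. It follows that the symmetric set $S$ generates $G$.

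Let $\rho=n/|S|$, so that $8k\le1/\rho\le8k+1$. The third coordinate of the walk is independent of the first two, and its law at time $t$ is
\[
 e^{-\rho t}\delta_0+(1-e^{-\rho t})\,\mathrm{Unif}(\mathbb Z_n).
\]
Projecting onto this coordinate gives
\[
 \TV(t)\ge e^{-\rho t}/2,\qquad\norm{f_t-1}_\infty\ge(n-1)e^{-\rho t}.
\]
Hence $\tm\ge8k\log2\ge5k$ and $t_\infty\ge8k\log(4(n-1))\ge8k\log(2n)$.

The first two coordinates jump together at rate $8k\rho$. Given that at least one such jump has occurred, the second coordinate is uniform and independent of the first. The first coordinate is a walk on $\mathbb Z_2^k$ with $\lambda_1\ge4k\rho$, so its $\chi^2$-divergence is at most $2^ke^{-8k\rho t}$. Therefore
\[
 \TV(t)\le\tfrac12\big(2^ke^{-8k\rho t}\big)^{1/2}+e^{-8k\rho t}+e^{-\rho t}.
\]
At $t=3/\rho$ the right side is less than $1/4$. Thus $\tm\le24k+3\le25k$.
\end{proof}

\section{Proof of the Applications}\label{app:app}

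\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Lemma~\ref{lem:spectral}(iv) gives $\tm\le t_\infty\le4\tau(\mu)$ and $\tau(\mu)\le2t_\infty$. The first part now follows from Corollaries~\ref{cor:times} and~\ref{cor:abelian}.

For the second part, the min--max principle gives $\lambda_j(\nu)\ge\lambda_j(\mu)/A$ for all $j$. In particular, the support of $\nu$ generates $G$. Applying Lemma~\ref{lem:spectral}(iv) to both laws,
\[
 \tm(\nu)\le4\tau(\nu)\le4A\,\tau(\mu)\le8A\,t_\infty(\mu)\le8C_1A\big(\tm(\mu)+1/\mu_*\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cutoff}]
By the quoted theorem of \citet{BHS}, cutoff is equivalent to $\lambda_1\tm\to\infty$. By Theorem~\ref{thm:spectral}, the ratio $\tm/\tau(\mu)$ is bounded away from $0$ and $\infty$ along the sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nil}]
We claim that $\tm(\mu_\ab)\ge1/w$. Otherwise, Lemma~\ref{lem:count} and $m\le1/w$ would give
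\[
 |G_\ab|\le2\Big(\frac{e(m+4/w)}m\Big)^m\le\Big(\frac{10e}{mw}\Big)^m .
\]
This contradicts \eqref{eq:DC}, because $\log(10e)<5\le5\ell$.

Corollary~\ref{cor:times} now gives $t_\infty(\mu_\ab)\le2C_1\tm(\mu_\ab)$. Combining this with Proposition~\ref{prop:HHS} and Lemma~\ref{lem:spectral}(iv),
\[
 \tm(\mu)\le t_\infty(\mu)\le4\tau(\mu_\ab)\le8t_\infty(\mu_\ab)\le16C_1\tm(\mu_\ab)\le16C_1\tm(\mu).
\]
The last step holds because projection does not increase total variation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subset}]
For a character $\xi$, write $\lambda_\xi=1-\operatorname{Re}\mathbb E\,\xi(Z_1)\in[0,2]$. Let $\Delta(k)=\mathbb E\norm{Q_k-\pi}_\TV$. By Lemma~\ref{lem:spectral}(iv), it suffices to compare $k_*$ with $t_\infty$.

\emph{Upper bound on $k_*$.} By Parseval's identity and independence,
\[
 4\Delta(k)^2\le\sum_{\xi\ne1}\mathbb E\prod_{i\le k}\Big|\frac{1+\xi(Z_i)}2\Big|^2
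 =\sum_{\xi\ne1}\Big(1-\frac{\lambda_\xi}2\Big)^k\le\chi^2(k/4).
\]
The right side is at most $1/16$ when $k\ge4t_\infty$. Since $t_\infty\ge\log(4/3)>1/4$, we get $k_*\le4t_\infty+1\le8t_\infty$.

\emph{Lower bound on $k_*$.} Note that $k_*\ge1$. For probability measures $Q$ and $Q'$ we have $Q*Q'-\pi=(Q-\pi)*(Q'-\pi)$. It follows that $\Delta(j+k)\le2\Delta(j)\Delta(k)$. Since $\Delta$ is also nonincreasing, $\Delta(j)\le1/16$ for all $j\ge3k_*$.

Let $n=12k_*$ and $\widehat\mu=\frac1n\sum_{i\le n}\delta_{Z_i}$. Given the samples, the walk driven by $\widehat\mu$ has at time $n$ the law $\widehat P$ of $\sum_{i\le n}N_iZ_i$, where the $N_i$ are independent Poisson variables of mean $1$. Let $I=\{i:N_i\le1\}$. Since $\mathbb P(N_i=0)=\mathbb P(N_i=1)$, the variables $(N_i)_{i\in I}$ are independent uniform bits, conditionally on $I$ and on $(N_i)_{i\notin I}$. By convexity and translation invariance of total variation,
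\[
 \mathbb E\,\|\widehat P-\pi\|_\TV\le\mathbb E\,\Delta(|I|).
\]
The size $|I|$ is binomial with parameters $12k_*$ and $2/e$. Its mean exceeds $8.8k_*$, and its variance is less than $2.4k_*$. Chebyshev's inequality gives
\[
 \mathbb P(|I|\le3k_*-1)\le\frac{2.4k_*}{(5.8k_*+1)^2}<\frac1{16}.
\]
Hence $\mathbb E\|\widehat P-\pi\|_\TV\le1/8$, and the event $\mathcal A=\{\|\widehat P-\pi\|_\TV\le1/4\}$ has probability at least $1/2$.

On $\mathcal A$, the samples generate $G$ and $\tm(\widehat\mu)\le n$. Every atom of $\widehat\mu$ has mass at least $1/n$. Corollary~\ref{cor:times} therefore gives $t_\infty(\widehat\mu)\le t_0:=2C_1n$. By Lemma~\ref{lem:spectral}(i), on $\mathcal A$ we have
\begin{align}\label{eq:quenched}
 \sum_{\xi\ne1}e^{-2t_0\widehat\lambda_\xi}\le\frac1{16},\qquad\text{where }\ \widehat\lambda_\xi:=\frac1n\sum_{i\le n}\big(1-\operatorname{Re}\xi(Z_i)\big).
\end{align}
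Each $\widehat\lambda_\xi$ is nonnegative with mean $\lambda_\xi$. By Markov's inequality, the event $\mathcal A\cap\{\widehat\lambda_\xi\le4\lambda_\xi\}$ has probability at least $1/4$. Multiplying \eqref{eq:quenched} by $\mathbf 1_{\mathcal A}$ and taking expectations term by term, we obtain
\[
 \frac14\sum_{\xi\ne1}e^{-8t_0\lambda_\xi}\le\frac1{16}.
\]
That is, $\chi^2(4t_0)\le1/4$ for the walk driven by $\mu$. Lemma~\ref{lem:spectral}(ii) then gives $t_\infty\le8t_0=192\,C_1k_*$.
\end{proof}

\end{document}
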